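\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\cB{{\cal B}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cT{{\cal T}}
\def\cU{{\cal U}}
\def\cY{{\cal Y}}
\def\proof{\noindent\underline{\sf Proof}\hspace{2mm}}
\def\qed{\hfill{\em q.e.d.}\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Positive bound states for nonlinear Schr\"odinger equations with algebraically decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} -
We study the subcritical equation
$$-\Delta u+V(x)u=Q(x)u^p$$
in $\R^N$, $N\ge2$, or in an exterior domain, when $V$ and $Q$ tend to $1$ at infinity. No symmetry or smallness is assumed, and ground states need not exist. We prove that a positive solution exists if $(V-1)^++(1-Q)^+$ is integrable or $O(|x|^{1-N})$. The theorems of Bahri--Li and Bahri--Lions require exponential decay. If this function is only $O(|x|^{-1})$, and the coefficients are repulsive and not exponentially close to $1$ on a sequence of large balls, we find infinitely many positive solutions.}

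\section{Introduction}

We consider the problem
$$
-\Delta u+V(x)u=Q(x)u^p\ \mbox{ in }\Omega,\qquad u>0,\qquad u\in H^1_0(\Omega),\eqno(P)
$$
where $N\ge2$, $p>1$, $p<\frac{N+2}{N-2}$ if $N\ge3$, and $\Omega$ is either $\R^N$ or a smooth domain with bounded complement. Its solutions are the profiles of the standing waves $e^{it}u(x)$ of a nonlinear Schr\"odinger equation in an inhomogeneous medium. We always assume
$$
V,Q\in L^\infty(\R^N),\quad \inf V>0,\quad\inf Q>0,\quad \lim_{|x|\to\infty}V(x)=\lim_{|x|\to\infty}Q(x)=1.\eqno(H)
$$
Other positive limits reduce to these by scaling.

If $\Omega=\R^N$ and $V\le1\le Q$, a solution is obtained by minimization \cite{L}. In general the infimum of the energy is not achieved. The obstruction comes from the hole and from the repulsive part of the coefficients,
$$W(x):=(V(x)-1)^++(1-Q(x))^+ .$$

Benci and Cerami \cite{BC87} found a solution at a higher level when the hole is small, and their method also applies when $W$ is small. Bahri and Li \cite{BLi} and Bahri and Lions \cite{BL} needed no smallness, but assumed that $W$ decays \textit{exponentially}. We refer to \cite{C} for a survey. Whether $(H)$ alone suffices is a long-standing question, recalled for instance in \cite{DWY}. To our knowledge, for general coefficients it has remained open under every algebraic rate of decay.

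A second question concerns multiplicity. Let $Q=1$ and $\Omega=\R^N$. Wei and Yan \cite{WY} constructed infinitely many positive solutions, with bumps on large circles, for radial potentials such that
\begin{equation}\label{wy}
V(x)=1+a|x|^{-\beta}+O(|x|^{-\beta-\theta}),\qquad a,\theta>0,
\end{equation}
with $\beta>1$. Cerami, Passaseo and Solimini \cite{CPS} obtained infinitely many without symmetry, when $V-1$ is positive, slowly decaying and \textit{small}; see also \cite{AW}. One then asks whether smallness can be dropped. In the plane this was done for some classes of potentials in \cite{DWY,DS}. In every dimension it was done in \cite{MP}, when the oscillation of $V$ on large spheres is exponentially small, and very recently in \cite{X}, under (\ref{wy}) with $\beta>0$ and $\beta+\theta\ge1$. In both cases $V-1$ is asymptotically radial.

We address both questions under the one-sided condition
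$$
W(x)\le W_0(x)+C(1+|x|)^{-m}\quad\mbox{ for some }C>0,\ \ 0\le W_0\in L^1(\R^N).\eqno(D_m)
$$
The first theorem concerns existence.

\begin{teo}\label{T1}
Let $(H)$ and $(D_{N-1})$ hold. Then $(P)$ has a solution.
\end{teo}

For multiplicity we need some repulsion, but only on a sequence of balls:
$$
\left\{\begin{array}{l}
\mbox{there are balls }B_j=B_{r_j}(x_j)\mbox{ and }\e_j>0\mbox{ with }r_j\to\infty,\ r_j^{-1}\log\e_j\to0,\\[1mm]
\mbox{such that }V\ge1\ge Q\mbox{ and }V-Q\ge\e_j\mbox{ on }B_j.
\end{array}\right.\eqno(R)
$$

\begin{teo}\label{T2}
Let $(H)$, $(D_1)$ and $(R)$ hold. Then $(P)$ has infinitely many solutions, with pairwise distinct energies.
\end{teo}

For $Q=1$ this applies whenever
$$V(x)=1+a(x/|x|)\,|x|^{-\beta}+o(|x|^{-\beta}),\qquad\beta\ge1,$$
with $a$ continuous and positive \textit{at one point} of the sphere. It also applies whenever $e^{-o(|x|)}\le V(x)-1\le C/|x|$ near infinity, however irregular $V$ is between these bounds.

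When $N=2$, Theorem \ref{T1} covers all potentials of short range or of Coulomb type. Combining the two theorems gives the same in every dimension, with no sign condition, if some derivative of $V$ decays well.

\begin{teo}\label{T3}
Let $(H)$ hold with $Q=1$. Assume that, for large $|x|$ and for some integer $n\ge1$, $V$ is of class $C^n$ and
$$V(x)\le1+C|x|^{-1},\qquad|D^nV(x)|\le C|x|^{-N}.$$
Then $(P)$ has a solution.
\end{teo}

We do not settle the existence question under $(H)$ alone. Moreover, Theorem \ref{T2} contains the result of \cite{X} when $\beta\ge1$, but it does not cover the more slowly decaying potentials allowed in \cite{CPS,MP,X}, nor the exponentially decaying ones allowed in \cite{CPS}.

Our starting point is the scheme that Cerami and Molle \cite{CM}, following \cite{BC90}, use for critical Schr\"odinger--Poisson systems. There, the energy exceeds the first level of noncompactness when certain barycenter type maps take a prescribed value. A degree argument then forces a family of bubbles lying below the second level to reach that value. Here the levels of noncompactness are the multiples of a number $E$, and for large $W$ no suitable family is available in $(E,2E)$. So we work at the levels $kE$ with $k$ large. We superpose $k$ bumps by adding their \textit{squares}, which makes the energy exactly subadditive. As a result, $k$ bumps lying on an $m$-dimensional set can be brought in from infinity until they interact, at a total cost smaller than $E$.

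Several ingredients are borrowed. Subadditivity rests on the convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$, see \cite{BBL}. The induction in the proof of Theorem \ref{T1} is that of Bahri and Coron \cite{BCo}, applied to $(P)$ in \cite{BL}. The local barycenters are modelled on \cite{CP}. In Theorem \ref{T2}, the use of rings of bumps goes back to \cite{WY}, and a minimax treatment of them is given in \cite{X}. The configurations indexed by a binary tree, with their count modulo 2, come from the Borsuk--Ulam argument in Gromov's waist theorem \cite{G}.

Section 2 contains the variational framework and the compactness and topological tools. Section 3 is devoted to the energy estimates, and the theorems are proved in Section 4.

\section{Variational framework, Compactness, Barycenters}

We fix some notation.

{\small
\begin{itemize}
\item $H=H^1_0(\Omega)$ is regarded as a subspace of $H^1(\R^N)$. The usual scalar product and norm of $H^1(\R^N)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|u\|_V^2=\int(|\nabla u|^2+Vu^2)$.
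\item $u_y=u(\cdot-y)$, $\N=\{0,1,\dots\}$, and $S$ is the unit sphere of $\R^N$. $S^{(k)}$ is the space of unordered $k$-tuples of points of $S$.
\item $\zeta:\R^N\to[0,1]$ is a smooth function vanishing near $\R^N\setminus\Omega$ and equal to $1$ outside a ball $B_{R_0}(0)$.
\item Homology and cohomology have coefficients in $\Z_2$.
\end{itemize}}

By the maximum principle, the solutions of $(P)$ are the nonzero critical points of the $C^2$ functional
$$I(u)=\frac12\|u\|_V^2-\frac1{p+1}\int Q\,(u^+)^{p+1},\qquad u\in H.$$
The Nehari manifold $\cN=\{u\neq0:\ I'(u)[u]=0\}$ is a closed $C^2$ hypersurface of $H$, and $\inf_\cN I>0$. Palais--Smale sequences of $I_{|\cN}$ are Palais--Smale sequences of $I$. Every $u\ge0$, $u\ne0$, has a unique positive multiple $\pi(u)\in\cN$, which depends continuously on $u$.

Let $I_\infty$ be the functional on $H^1(\R^N)$ corresponding to $V=Q=1$. For the following facts see \cite{GNN,K,NT}.

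\begin{prop}\label{limit}
The equation $-\Delta w+w=w^p$ has a unique positive solution $w\in H^1(\R^N)$, up to translations. It can be taken radial and decreasing, and then $w+|\nabla w|\le Ce^{-|x|}$. There is $c_0\in(0,1)$ such that
\begin{equation}\label{nondeg}
p\int w^{p-1}v^2\le(1-c_0)\|v\|^2\quad\mbox{ if }(v,w)=(v,\partial_1w)=\dots=(v,\partial_Nw)=0.
\end{equation}
\end{prop}

We set $E=I_\infty(w)$. Note that $I_\infty(\alpha w)<E$ for $\alpha\ge0$, $\alpha\ne1$. The loss of compactness is described in \cite{BC87,L,BL}:

\begin{prop}\label{PS}
Let $I(u_n)\to c$ and $I'(u_n)\to0$. Then, along a subsequence,
$$\Big\|u_n-u^0-\sum_{i=1}^kw_{y_i^n}\Big\|\to0,\qquad c=I(u^0)+kE,$$
where $k\in\N$, $u^0$ is zero or a solution of $(P)$, $|y_i^n|\to\infty$, and $|y_i^n-y_l^n|\to\infty$ for $i\ne l$.
\end{prop}

A number $c$ for which such a sequence exists will be called a PS level. By Ekeland's principle, $\inf_\cN I$ is a PS level.

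For $k\ge1$ and $\rho>0$ let
$$\Sigma_{k,\rho}=\Big\{\sum_{i=1}^kw_{y_i}:\ |y_i|>1/\rho,\ \ |y_i-y_l|>1/\rho\ \mbox{ for }i\neq l\Big\}.$$

\begin{lemma}\label{bary}
There is $R>0$ with the following property. For every $k$ there are $\rho\in(0,1/(4R))$ and a continuous map assigning an unordered $k$-tuple $\{\beta_i(u)\}$ of points of $\R^N$ to each $u$ with ${\rm dist}(u,\Sigma_{k,\rho})<\rho$. If $\sum w_{y_i}$ is as in the definition of $\Sigma_{k,\rho}$ and $\|u-\sum w_{y_i}\|<\rho$, then $|\beta_i(u)-y_i|\le R$ after relabelling.
\end{lemma}

\proof Put $\hat u(x)=\int_{B_1(x)}u$, so that $\sup|\hat u|\le C\|u\|$. Let $h=\hat w(0)/2$ and choose $R$ with $\hat w<h/2$ outside $B_R(0)$. If $\rho$ is small and $u$, $y_i$ are as in the statement, then $\hat u(y_i)>h$, while $\hat u<h$ outside $\bigcup B_R(y_i)$. Let $\beta_i(u)$ be the centre of mass of $(\hat u-h)^+$ on $B_R(y_i)$.

Two points of $\{\hat u>h\}$ lie in the same ball exactly when their distance is less than $2R$. So the tuple depends only on $u$. It is continuous because the same balls serve for all nearby functions.\qed

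Let $\cB_k$ be the space of probability measures on $S$ supported on at most $k$ points, with the weak topology, and let $\cB_0=\emptyset$. The set $\cB_k\setminus\cB_{k-1}$ is a manifold of dimension $Nk-1$. We denote by ${\rm supp}:\cB_k\setminus\cB_{k-1}\to S^{(k)}$ the support map. The next statement is the topological lemma of \cite{BCo}.

\begin{prop}\label{top}
There are fundamental classes $a_k\in H_{Nk-1}(\cB_k,\cB_{k-1})$, with $a_1=[S]$. For $k\ge2$ there are also classes $a_k'\in H_{N(k-1)}(\cB_k,\cB_{k-1})$ and $\vartheta_k\in H^{N-1}(S^{(k)})$ such that:
\begin{itemize}
\item[a)] $\partial a_k'=a_{k-1}$ in $H_*(\cB_{k-1},\cB_{k-2})$;
\item[b)] for every open neighbourhood $D$ of $\cB_{k-1}$, one has $a_k'={\rm supp}^*\vartheta_k\cap a_k$ in $H_*(\cB_k,D)\cong H_*(\cB_k\setminus\cB_{k-1},D\setminus\cB_{k-1})$.
\end{itemize}
\end{prop}

Geometrically, $\vartheta_k$ is dual to the set of tuples containing a given point, and $a_k'$ is the cone over $\cB_{k-1}$ with vertex at that point.

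\section{Basic estimates}

\begin{lemma}\label{sub}
Let $u_1,\dots,u_k\in H$ be nonnegative and let $u=(\sum u_i^2)^{1/2}$. Then
$$\|u\|^2\le\sum\|u_i\|^2,\qquad I(u)\le\sum I(u_i).$$
The same holds for $I_\infty$ on $H^1(\R^N)$, with strict inequality if two of the $u_i$ are everywhere positive.
\end{lemma}

\proof The Cauchy--Schwarz inequality gives $|\nabla u|^2\le\sum|\nabla u_i|^2$. Moreover $u^2=\sum u_i^2$. Finally $u^{p+1}\ge\sum u_i^{p+1}$, strictly where two terms are positive.\qed

For $\alpha\in[0,\infty)^k$ and $y\in(\R^N)^k$ we define
$$\Psi(\alpha,y)=\zeta\Big(\sum_{i=1}^k\alpha_i^2w_{y_i}^2\Big)^{1/2}\in H.$$
This map is continuous, by dominated convergence. By Lemma \ref{sub}, \textit{if the indices are divided into groups, the energy of $\Psi$ is at most the sum of the energies of the groups}. So it suffices to estimate groups of one or two bumps. For $x\in\R^N$ set
$$\omega(x)=e^{-|x|}+\int W(x')e^{-|x-x'|}dx'.$$
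By $(H)$, $\omega(x)\to0$ as $|x|\to\infty$.

\begin{lemma}\label{two}
There are $A\ge2$, $C_0>0$ and, for each $L>0$, a number $\gamma(L)\in(0,E)$, such that for $|y_1|,|y_2|\ge R_0+1$:
\begin{itemize}
\item[a)] $I(\alpha\zeta w_{y_1})\le I_\infty(\alpha w)+C_0\omega(y_1)$ if $0\le\alpha\le A$, and $I(\alpha\zeta w_{y_1})\le0$ if $\alpha\ge A$;
\item[b)] if $k=2$ and $|y_1-y_2|\le L$, then for all $\alpha\in[0,\infty)^2$
$$I(\Psi(\alpha,y))\le2E-\gamma(L)+C_0\big(\omega(y_1)+\omega(y_2)\big).$$
\end{itemize}
\end{lemma}

\proof Let $k\le2$, $U=(\sum\alpha_i^2w_{y_i}^2)^{1/2}$ and $M=\max\alpha_i$. Since $\zeta=1$ on $B_1(y_i)$, we have $I(\zeta U)\le CM^2-cM^{p+1}$ with $c>0$. Choose $A$ so that this is nonpositive for $M\ge A$.

If $M\le A$, then $U+|\nabla U|\le C\sum e^{-|x-y_i|}$. Hence
$$I(\zeta U)-I_\infty(U)\le C\int_{B_{R_0}(0)}(U^2+|\nabla U|^2)+C\int WU^2\le C_0\sum\omega(y_i).$$
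This proves a).

For $k=2$ we always have $I_\infty(U)<2E$. This follows from the strict inequality in Lemma \ref{sub} if $\alpha_1\alpha_2>0$, and from $I_\infty(U)\le E$ otherwise. Now $I_\infty(U)$ is a continuous function of $(\alpha,y_1-y_2)$, which ranges in a compact set. So b) follows.\qed

\begin{cor}\label{conc}
Fix $k$ and let $(\alpha^n,y^n)$ be a sequence with $\min_i|y_i^n|\to\infty$. Consider the property
\begin{equation}\label{sep}
\alpha_i^n\to1\ \mbox{ for all }i,\qquad|y_i^n-y_l^n|\to\infty\ \mbox{ for }i\ne l.
\end{equation}
If $I(\Psi(\alpha^n,y^n))\ge kE$ for all $n$, then (\ref{sep}) holds. If (\ref{sep}) holds, then $\|\Psi(\alpha^n,y^n)-\sum w_{y_i^n}\|\to0$.
\end{cor}

\proof If one of the two conditions in (\ref{sep}) fails, Lemma \ref{two} a) or b) gives $\limsup I(\Psi)<kE$ along a subsequence.

If (\ref{sep}) holds, then $\Psi(\cdot+y_i^n)\rightharpoonup w$ for each $i$, so $(\Psi,\sum w_{y_i^n})\to k\|w\|^2$. Also $\|\sum w_{y_i^n}\|^2\to k\|w\|^2$, and $\|\Psi\|^2\le k\|w\|^2+o(1)$ by Lemma \ref{sub}. The conclusion follows by expanding the square.\qed

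The next estimate, uniform in the number of bumps, is the only place where $(D_m)$ is used. Put $\gamma_0=\gamma(1)/2$.

\begin{prop}\label{upper}
Assume $(D_m)$ with $m>0$, and let $0<\e<\gamma_0$. There is $\ell\ge1$ with the following property. Given $L>0$, for all large $k$, all $\alpha\in[0,\infty)^k$ and all $y$ with
$$\min_i|y_i|\ge t_k:=\ell k^{1/m},$$
we have $I(\Psi(\alpha,y))\le kE+\e$. Moreover $I(\Psi(\alpha,y))<kE$ in each of these cases:
\begin{itemize}
\item[i)] $\alpha_i\in\{0,A\}$ for some $i$;
\item[ii)] two of the points $y_i$ coincide;
\item[iii)] the points $y_i$ are covered by at most $k/2$ sets of diameter at most $L$.
\end{itemize}
\end{prop}

\proof By $(D_m)$, $\omega(x)\le\omega_0(x)+C(1+|x|)^{-m}$, where $\omega_0=W_0*e^{-|\cdot|}$. The function $\omega_0$ is integrable and $\omega_0(x)\le e^{|x-x'|}\omega_0(x')$. Hence $\omega_0(x)\le C\int_{B_{1/2}(x)}\omega_0$. So for any set $F$ of at most $k$ points outside $B_{t_k}(0)$, with mutual distances larger than $1$,
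\begin{equation}\label{cost}
C_0\sum_{x\in F}\omega(x)\le C\int_{|x|\ge t_k-1}\omega_0+C\ell^{-m}\le\e,
\end{equation}
provided we fix $\ell$ large and then take $k$ large. For large $k$ we also have
$$2C_0\,\omega\le\min\{\gamma_0,\gamma(L)/2\}\qquad\mbox{ outside }B_{t_k}(0).$$

Consider any group of $n\le k$ of the bumps. Select in it a maximal family of disjoint pairs with $|y_i-y_l|\le1$, and let $\nu$ be their number. By Lemma \ref{two} b), each pair has energy at most $2E-\gamma_0$. The remaining points satisfy (\ref{cost}). So the energy of the group is at most
\begin{equation}\label{group}
nE+\e-\nu\gamma_0.
\end{equation}

With $n=k$ this gives the first assertion and case ii). In case i) one bump has nonpositive energy, and we apply (\ref{group}) to the others.

In case iii) we can form at least $k/4$ disjoint pairs with $|y_i-y_l|\le L$, since each covering set leaves at most one point unpaired. Each pair has energy at most $2E-\gamma(L)/2$. Applying (\ref{group}) to the unpaired points, we get
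$$I(\Psi)\le kE+\e-k\gamma(L)/8,$$
which is less than $kE$ for large $k$.\qed

We turn to a lower bound, assuming $(R)$. Replacing $B_j$ by a ball of radius $r_j/20$ contained in it, we may suppose that $|x_j|\ge10r_j$. In particular $\zeta=1$ on $B_j$ for large $j$.

Let $k=2^d$ and consider the complete binary tree of depth $d$. It has $k$ leaves and $k-1$ pairs of siblings. We write $|\mu|$ for the depth of a vertex $\mu$. Let $\cT\cong S^{k-1}$ be the product of $k-1$ copies of $S$, viewed as the set of assignments $\tau=(\tau_\mu)$ of a unit vector to each vertex other than the root, in which siblings receive opposite vectors. For a leaf $i$ put
$$\xi_i(\tau)=\sum_\mu3^{-|\mu|}\tau_\mu,\qquad y_i(\tau)=x_j+r_j\xi_i(\tau),$$
where $\mu$ runs over the $d$ non-root vertices on the path from the root to $i$. Then
\begin{equation}\label{tree}
|\xi_i|<1/2,\qquad|\xi_i-\xi_l|\ge3^{-d}\quad\mbox{ for }i\neq l.
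\end{equation}
Indeed, if the two paths first differ at depth $h$, then $|\xi_i-\xi_l|\ge2\cdot3^{-h}-2\sum_{n>h}3^{-n}=3^{-h}$.

The automorphism group $G$ of the tree has order $2^{k-1}$. It acts on $\cT$, and $\xi_{gi}(g\tau)=\xi_i(\tau)$. By (\ref{tree}) this action is free. We set
$$U_\tau=\zeta\sum_{i=1}^kw_{y_i(\tau)},$$
which is invariant under $G$, and
$$\Gamma(v,y)=\big((v,w_y),-(v,\partial_1w_y),\dots,-(v,\partial_Nw_y)\big)\in\R^{N+1}.$$
The map $\Gamma(\cdot,y)$ measures changes in the height and position of a bump located near $y$.

\begin{prop}\label{lower}
Assume $(R)$. There are $\sigma,\kappa>0$, independent of $k$, with the following property. For each $k=2^d$ and all large $j$ there is $\delta_j>0$ such that
$$I(U_\tau+v)\ge kE+\delta_j+\kappa\|v\|^2$$
whenever $\tau\in\cT$, $v\in H$, $\|v\|\le\sigma$ and $\Gamma(v,y_i(\tau))=0$ for all $i$.
\end{prop}

\proof Let $V_j,Q_j$ be equal to $1$ on $B_j$ and to $V,Q$ elsewhere. Let $I_j$ be the corresponding functional, and put $u=U_\tau+v$.

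On $B_1(y_1(\tau))$ we have $U_\tau\ge c_1:=\min_{|x|\le1}w$. If $\sigma$ is small, Chebyshev's inequality gives $u\ge c_1/2$ on at least half of this ball. So by $(R)$
\begin{equation}\label{gain}
I(u)-I_j(u)=\int_{B_j}\Big(\frac{V-1}2u^2+\frac{1-Q}{p+1}(u^+)^{p+1}\Big)\ge c_2\e_j,\qquad c_2>0.
\end{equation}

By (\ref{tree}), the points $y_i(\tau)$ are at distance at least $3^{-d}r_j$ from each other and at least $r_j/2$ from $\R^N\setminus B_j$. The equation of $w$ and its exponential decay then give, uniformly in $\tau$,
\begin{equation}\label{error}
|I_j(U_\tau)-kE|+\|I_j'(U_\tau)\|\le C(k)e^{-c(k)r_j},\qquad c(k)>0.
\end{equation}

We claim that, for large $j$ and all $\tau$, $v$ satisfying the orthogonality conditions,
\begin{equation}\label{coerc}
I_j''(U_\tau)[v,v]=\|v\|_{V_j}^2-p\int Q_jU_\tau^{p-1}v^2\ge\frac{c_0}2\|v\|^2_{V_j}.
\end{equation}
Take any such sequences $\tau_j$, $v_j$ with $\|v_j\|_{V_j}=1$. Along a subsequence, $v_j(\cdot+y_i(\tau_j))\rightharpoonup v^i$, and each $v^i$ satisfies the conditions in (\ref{nondeg}). Lower semicontinuity on large disjoint balls centred at the $y_i(\tau_j)$ gives $\sum\|v^i\|^2\le1$. Outside such balls $U_{\tau_j}$ is uniformly small. Hence
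$$p\int Q_jU_{\tau_j}^{p-1}v_j^2\to\sum_ip\int w^{p-1}(v^i)^2\le1-c_0,$$
which proves the claim.

Finally, $0\le U_\tau\le2w(0)$ for large $j$. Put $q=\min\{3,p+1\}>2$. For $\|v\|\le1$, the remainder in the second order Taylor expansion of $I_j$ at $U_\tau$ is at most
$$C\int(|v|^q+|v|^{p+1})\le C\|v\|^q,$$
with $C$ independent of $k$. Let $\kappa=\frac{c_0}8\min\{1,\inf V\}$ and take $\sigma\le1$ with $C\sigma^{q-2}\le\kappa$. By (\ref{gain})--(\ref{coerc}), the assertion holds with
$$\delta_j=c_2\e_j-C(k)e^{-c(k)r_j}.$$
This number is positive for large $j$, since $r_j^{-1}\log\e_j\to0$.\qed

\section{Proof of Theorems}

For $k\in\N$, $t>0$ and $\mu\in\bigcup_k\cB_k$ we set
$$\cM_k=\{u\in\cN:\ I(u)<(k+1)E\},\qquad f^t(\mu)=\pi\Big(\zeta\Big(\int_Sw_{t\theta}^2\,d\mu(\theta)\Big)^{1/2}\Big).$$
If $\mu$ is supported on $\theta_1,\dots,\theta_k$, then $f^t(\mu)$ has the form $\Psi(\alpha,y)$ with $y_i=t\theta_i$. By Lemma \ref{two} a),
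\begin{equation}\label{far}
\limsup_{t\to\infty}\ \max_{\cB_k}I\circ f^t\le kE.
\end{equation}
So for large $t$ the map $f^t$ sends $(\cB_k,\cB_{k-1})$ into $(\cM_k,\cM_{k-1})$. By homotopy, the class
$$b_k:=f^t_*a_k\in H_*(\cM_k,\cM_{k-1})$$
does not depend on the large number $t$.

\begin{lemma}\label{dies}
If $(D_{N-1})$ holds, then $b_k=0$ for large $k$.
\end{lemma}

\proof Use Proposition \ref{upper} with $m=N-1$ and $\e=\gamma_0/2$. Take $L=C_N\ell$, with $C_N$ so large that the sphere of radius $t_k=\ell k^{1/(N-1)}$ is covered by at most $k/2$ sets of diameter $L$, for all large $k$.

By the first assertion of that proposition and case i), $f^t$ maps $(\cB_k,\cB_{k-1})$ into $(\cM_k,\cM_{k-1})$ for every $t\ge t_k$. By case iii), $f^{t_k}(\cB_k)\subset\cM_{k-1}$. Thus $b_k=f^{t_k}_*a_k=0$.\qed

\begin{lemma}\label{survives}
If $(P)$ has no solution, then $b_k\neq0$ for all $k\ge1$.
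\end{lemma}

\proof By Proposition \ref{PS}, all PS levels lie in $E\N$. In particular $\cM_0=\emptyset$. Fix $k\ge1$, take $\rho$ from Lemma \ref{bary}, and write $d(u)={\rm dist}(u,\Sigma_{k,\rho})$. Again by Proposition \ref{PS}, there are $\lambda,\delta>0$ such that
$$\|\nabla I_{|\cN}(u)\|\ge\lambda\quad\mbox{ if }u\in\cN,\ |I(u)-kE|\le\delta,\ d(u)\ge\rho/2.$$
We may assume $\delta<\min\{E,\lambda\rho/2\}$. Consider the open subsets of $\cM_k$
$$\cU=\{u\in\cM_k:\ d(u)<\rho\},\qquad\cO=\cM_{k-1}\cup\cU,$$
$$\cO'=\cM_{k-1}\cup\{u\in\cN:\ d(u)<\rho/2,\ I(u)<kE+\delta\},$$
and the flow on $\cN$ of $-\nabla I_{|\cN}/(1+\|\nabla I_{|\cN}\|)$.

A trajectory starting in $\cO'$ never leaves $\cO$. To leave, it would have to travel a length $\rho/2$ in $\{d\ge\rho/2\}$ with energy in $[kE,kE+\delta]$, and would lose at least $\lambda\rho/2>\delta$.

Every trajectory in $\cM_k$ enters $\cO'$, because it contains a Palais--Smale sequence at a level not exceeding $kE$. Since $\cO'$ is open, every compact subset of $\cM_k$ is carried into $\cO$ in finite time. Therefore a cycle of $(\cO',\cM_{k-1})$ which bounds in $(\cM_k,\cM_{k-1})$ also bounds in $(\cO,\cM_{k-1})$.

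Let $t$ be large, and let $D=\{\mu\in\cB_k:\ I(f^t(\mu))<kE\}$, an open neighbourhood of $\cB_{k-1}$. Let $D'$ be the open set of those $\mu\in\cB_k\setminus\cB_{k-1}$ whose support $\{\theta_i\}$ satisfies
$$t|\theta_i-\theta_l|>1/\rho\ \mbox{ for }i\ne l,\qquad\Big\|f^t(\mu)-\sum w_{t\theta_i}\Big\|<\rho/2.$$
By Corollary \ref{conc}, $\cB_k=D\cup D'$. Together with (\ref{far}), this gives $f^t(\cB_k)\subset\cO'$ and $f^t(D')\subset\cU$.

Define $\chi:\cU\to S^{(k)}$ by $\chi(u)=\{\beta_i(u)/|\beta_i(u)|\}$. On $D'$, the segments from $\beta_i(f^t(\mu))$ to $t\theta_i$ avoid the origin. So $\chi\circ f^t$ is homotopic to ${\rm supp}$ on $D'$.

Suppose now that $b_k=0$. As shown above, $f^t_*a_k$ then vanishes in
$$H_*(\cO,\cM_{k-1})\cong H_*(\cU,\cU\cap\cM_{k-1}).$$
For $k=1$ this is impossible, since $\chi_*f^t_*a_1=[S]$. For $k\ge2$, excision, naturality of the cap product and Proposition \ref{top} b) give
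$$f^t_*a_k'=\chi^*\vartheta_k\cap f^t_*a_k=0\quad\mbox{ in }H_*(\cO,\cM_{k-1}).$$
Applying the boundary map of the triple $(\cO,\cM_{k-1},\cM_{k-2})$ and Proposition \ref{top} a), we get $b_{k-1}=0$. The lemma follows by induction.\qed

\noindent\underline{\sf Proof of Theorem \ref{T1}}\hspace{2mm}
If $(P)$ had no solution, Lemmas \ref{dies} and \ref{survives} would contradict each other.\qed

We now assume $(D_1)$ and $(R)$, and construct the family used for Theorem \ref{T2}.

The map $g(\alpha,z)=\Gamma(\alpha w_z-w,0)$ from $\R\times\R^N$ to $\R^{N+1}$ vanishes at $(1,0)$. Its differential there is diagonal with positive entries. So we can fix $\varrho\in(0,1)$ such that
\begin{equation}\label{g}
g(\alpha,z)\cdot(\alpha-1,z)>0\quad\mbox{ if }0<|(\alpha-1,z)|\le\varrho.
\end{equation}
We decrease the number $\sigma$ of Proposition \ref{lower} so that $\sigma<\|w\|$ and
\begin{equation}\label{sigma}
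\alpha\ge0,\ \ \|\alpha w_z-w\|\le\sigma\quad\Longrightarrow\quad|(\alpha-1,z)|<\varrho.
\end{equation}

Let $0<\e<\min\{\gamma_0,\kappa\sigma^2\}$. Apply Proposition \ref{upper} with $m=1$ and $L=16\ell$, and fix a large $k=2^d$. Thus $t_k=\ell k$. We shall next choose $j$ large, and finally $T\ge2|x_j|$.

Take orthonormal coordinates in which $x_j=|x_j|e_1$. Let $\psi:\R/8\Z\to\R^2$ parametrize the boundary of $[-1,1]^2$ by arclength. Let $X$ be the compact space of the data
$$x=\big(\{(\alpha_i,\varphi_i)\}_{i=1}^k,\,b,\,t\big),$$
where the $k$ pairs are unordered, and
$$\alpha_i\in[0,A],\quad\varphi_i\in\R/8\Z,\quad b\in\R^{N-2},\ |b|\le1,\quad t\in[t_k,T].$$
When $N=2$ the variable $b$ is absent. We define
$$z_i=t\big(\sqrt{1-|b|^2}\,\psi(\varphi_i),\,b\big),\qquad\Phi(x)=\Psi(\alpha,z).$$
Thus $|z_i|\ge t$, and all the $z_i$ lie on one closed curve of length at most $8t$.

Let $\partial X$ be the closed set where some $\alpha_i\in\{0,A\}$, or two $\varphi_i$ coincide, or $|b|=1$, or $t\in\{t_k,T\}$. Then $X\setminus\partial X$ is a smooth manifold of dimension $2k+N-1$.

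By Proposition \ref{upper}, $I\circ\Phi<kE$ on $\partial X$, except possibly where $t=T$. There $I\circ\Phi\le kE+kC_0\sup_{|y|\ge T}\omega(y)$. So, once $j$ is fixed, we can choose $T$ such that
\begin{equation}\label{levels}
\max_XI\circ\Phi\le kE+\e,\qquad\max_{\partial X}I\circ\Phi<kE+\delta_j.
\end{equation}

\begin{lemma}\label{link}
Let $j$ be large and let $T\ge2|x_j|$ satisfy (\ref{levels}). Let $h:[0,1]\times X\to H$ be continuous, with $h_0=\Phi$ and $I\circ h_s\le I\circ\Phi$ for all $s$. Then
$$\max_XI\circ h_1\ge kE+\delta_j.$$
\end{lemma}

\proof The manifold $\cY=(X\setminus\partial X)\times(\cT/G)$ has dimension
$$2k+N-1+(N-1)(k-1)=(N+1)k.$$
Let $G$ act on $(\R^{N+1})^k$ by permuting the factors. The equivariant map
$$\Theta_s(x,\tau)=\big(\Gamma(h_s(x)-U_\tau,\,y_i(\tau))\big)_{i=1}^k$$
is then a section of a vector bundle of rank $(N+1)k$ over $\cY$. On an open set in which its zero set is compact, such a section has a degree modulo 2, namely the parity of the number of zeros of a transversal approximation. This degree has the usual excision and homotopy properties.

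Consider the compact set of $(s,x,\tau)\in[0,1]\times X\times\cT$ such that
\begin{equation}\label{zeros}
\Theta_s(x,\tau)=0,\qquad\|h_s(x)-U_\tau\|\le\sigma.
\end{equation}
At its points, Proposition \ref{lower} gives
\begin{equation}\label{above}
I(\Phi(x))\ge I(h_s(x))\ge kE+\delta_j+\kappa\|h_s(x)-U_\tau\|^2.
\end{equation}
By (\ref{levels}) and $\e<\kappa\sigma^2$, it follows that $x\notin\partial X$ and $\|h_s(x)-U_\tau\|<\sigma$. Hence the degree of $\Theta_s$ on
$$\cY_s=\{(x,\tau)\in\cY:\ \|h_s(x)-U_\tau\|<\sigma\}$$
is defined and independent of $s$. By (\ref{above}) with $s=1$, it suffices to show that it equals $1$ for $s=0$.

\textit{Step 1: reduction to a model section.} Let $\cY'$ be the set of $(x,\tau)$ for which the pairs in $x$ can be labelled so that
$$\Theta'_i:=(\alpha_i-1,\,z_i-y_i(\tau))\quad\mbox{ satisfies }\quad|\Theta_i'|<\varrho\ \mbox{ for all }i.$$
For large $j$ the labelling is unique, by (\ref{tree}), so $\Theta'$ is a section over $\overline{\cY'}$. On this set the $z_i$ are distinct points of $B_j$. Hence $\overline{\cY'}$ is a compact subset of $\cY$. As $j\to\infty$, uniformly on $\overline{\cY'}$ and in $T$,
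\begin{equation}\label{approx}
(\Theta_0)_i=g(\alpha_i,z_i-y_i(\tau))+o(1).
\end{equation}
By (\ref{g}), $\Theta'\to0$ at the zeros of $\Theta_0$ in $\overline{\cY'}$. By Corollary \ref{conc}, these zeros lie in $\cY_0$ for large $j$.

Conversely, take solutions of (\ref{zeros}) with $s=0$ along a sequence $j\to\infty$, and pass to a subsequence. For each $i$, the weak limit of $\Phi(x)(\cdot+y_i(\tau))$ is within distance $\sigma$ of $w$, hence nonzero. So at least one of the points $z_l$ stays at bounded distance from $y_i(\tau)$. The $k$ points $y_i(\tau)$ move apart, so there is exactly one, which we label $z_i$. The weak limit is then $\alpha w_z$, where $(\alpha,z)=\lim(\alpha_i,z_i-y_i(\tau))$. By (\ref{sigma}), our points eventually lie in $\cY'$.

Thus, for large $j$, $\Theta_0$ has the same zeros in $\cY_0$ and in $\cY'$. At each point of $\partial\cY'$ some index has $|\Theta_i'|=\varrho$, and for that index $(\Theta_0)_i\cdot\Theta_i'>0$ by (\ref{g}) and (\ref{approx}). By linear homotopy, the degree we want is that of $\Theta'$ on $\cY'$.

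\textit{Step 2: the model section has one zero.} In $B_j$ the first coordinate exceeds the modulus of the second, so our curves are there segments parallel to $e_2$. On $\cY'$ we can therefore write
$$z_i=P+\lambda_ie_2,\qquad P\in e_2^\perp,$$
and use $(\alpha_i,\lambda_i,P)$ as local coordinates on $X$. Let $\Pi$ be the orthogonal projection onto $e_2^\perp$. The equation $\Theta'=0$ reads
$$\alpha_i=1,\qquad\lambda_i=y_i(\tau)\cdot e_2,\qquad P-x_j-r_j\Pi\xi_i(\tau)=0\qquad(1\le i\le k).$$

The last group is a square linear system in $P-x_j$ and the $k-1$ vectors $\Pi\tau_\mu$, one for each pair of siblings. It is invertible. Indeed, subtracting the equations of two sibling leaves gives $\Pi\tau_\mu=0$ at depth $d$. One continues in the same way up to the root, and finally obtains $P=x_j$.

So the zeros correspond to the $2^{k-1}$ points of $\cT$ with all $\tau_\mu=\pm e_2$. They are nondegenerate, because $\Pi$ is a chart of $S$ near $\pm e_2$. Since $G$ acts freely and has order $2^{k-1}$, they form a single orbit. Hence $\Theta'$ has exactly one zero in $\cY'$, and its degree is $1$.\qed

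\noindent\underline{\sf Proof of Theorem \ref{T2}}\hspace{2mm}
Let $\e,k,j,T$ be as above. Lemma \ref{link} with $h_s=\Phi$ shows that $\delta_j\le\e$.

We claim that $[kE+\delta_j/2,\,kE+\e]$ contains a PS level. Otherwise $\|I'\|$ is bounded away from zero at these energies. The flow of $-\nabla I/(1+\|\nabla I\|)$ then carries $\Phi(X)$ into $\{I\le kE+\delta_j/2\}$ in finite time, contradicting Lemma \ref{link}.

Since $\e<E$, this PS level is not a multiple of $E$. By Proposition \ref{PS}, $(P)$ has a solution $u$ with
$$I(u)\in(nE,\,nE+\e]\quad\mbox{ for some }n\in\N.$$
Thus the fractional part of $I(u)/E$ is positive and at most $\e/E$. As $\e$ can be taken ar\-bi\-trar\-i\-ly small, the solutions of $(P)$ have infinitely many different energies.\qed

\noindent\underline{\sf Proof of Theorem \ref{T3}}\hspace{2mm}
Condition $(D_1)$ holds. If $V(x)-1\le|x|^{1-N}$ for all large $|x|$, Theorem \ref{T1} applies. Otherwise there are points $q_j$ with $|q_j|\to\infty$ and $V(q_j)-1\ge|q_j|^{1-N}$.

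Put $R_j=|q_j|^{1/(2n)}$. Let $P_j$ be the Taylor polynomial of degree $n-1$ at the origin of $x\mapsto V(q_j+R_jx)-1$, and let
$$M_j=\max_{|x|\le1}|P_j|\ge|q_j|^{1-N}.$$
On the unit ball the remainder is at most $CR_j^n|q_j|^{-N}=o(M_j)$. So, along a subsequence, $(V(q_j+R_j\,\cdot)-1)/M_j$ converges there uniformly to a nonzero polynomial.

Hence there are $c>0$ and balls $B_j=B_{r_j}(x_j)\subset B_{R_j}(q_j)$, with $r_j=cR_j$, on which
$$\pm(V-1)\ge\e_j:=c|q_j|^{1-N},$$
with a sign independent of $j$. Note that $r_j^{-1}\log\e_j\to0$.

If the sign is positive, $(R)$ holds and Theorem \ref{T2} applies. If it is negative, then for some $c'>0$
$$\|\zeta w_{x_j}\|_V^2\le\|w\|^2-c'\e_j+Ce^{-r_j},\qquad\int(\zeta w_{x_j})^{p+1}\ge\int w^{p+1}-Ce^{-r_j}.$$
So $I(\pi(\zeta w_{x_j}))<E$ for large $j$. Then $\inf_\cN I$ is a PS level in $(0,E)$, and Proposition \ref{PS} yields a solution.\qed

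{\small
\begin{thebibliography}{99}

\bibitem{AW} W. Ao, J. Wei, Infinitely many positive solutions for nonlinear equations with non-symmetric potentials, Calc. Var. PDE 51 (2014).

\bibitem{BCo} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988).

\bibitem{BLi} A. Bahri, Y.Y. Li, On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\R^N$, Rev. Mat. Iberoamericana 6 (1990).

\bibitem{BL} A. Bahri, P.-L. Lions, On the existence of a positive solution of semilinear elliptic equations in unbounded domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).

\bibitem{BC87} V. Benci, G. Cerami, Positive solutions of some nonlinear elliptic problems in exterior domains, Arch. Rational Mech. Anal. 99 (1987).

\bibitem{BC90} V. Benci, G. Cerami, Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\R^N$, J. Funct. Anal. 88 (1990).

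\bibitem{BBL} R. Benguria, H. Brezis, E.H. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, Comm. Math. Phys. 79 (1981).

\bibitem{C} G. Cerami, Some nonlinear elliptic problems in unbounded domains, Milan J. Math. 74 (2006).

\bibitem{CM} G. Cerami, R. Molle, Multiple positive bound states for critical Schr\"odinger--Poisson systems, ESAIM Control Optim. Calc. Var. 25 (2019).

\bibitem{CP} G. Cerami, D. Passaseo, The effect of concentrating potentials in some singularly perturbed problems, Calc. Var. PDE 17 (2003).

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013).

\bibitem{DWY} M. del Pino, J. Wei, W. Yao, Intermediate reduction method and infinitely many positive solutions of nonlinear Schr\"odinger equations with non-symmetric potentials, Calc. Var. PDE 53 (2015).

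\bibitem{DS} G. Devillanova, S. Solimini, Infinitely many positive solutions to some nonsymmetric scalar field equations: the planar case, Calc. Var. PDE 52 (2015).

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. Math. Suppl. Stud. 7A (1981).

\bibitem{G} M. Gromov, Isoperimetry of waists and concentration of maps, Geom. Funct. Anal. 13 (2003).

\bibitem{K} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989).

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I and II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{MP} R. Molle, D. Passaseo, Infinitely many positive solutions of nonlinear Schr\"odinger equations, Calc. Var. PDE 60 (2021).

\bibitem{NT} W.-M. Ni, I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, Duke Math. J. 70 (1993).

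\bibitem{WY} J. Wei, S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$, Calc. Var. PDE 37 (2010).

\bibitem{X} Infinitely many positive solutions of a nonlinear Schr\"odinger equation without symmetry, preprint, arXiv:2612.31024 (2026).

\end{thebibliography}}

\end{document}
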